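\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\Ls}[1]{\boldsymbol{L}^{#1}_{\sigma,\tau}(\Omega)}
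\newcommand{\Hc}{\boldsymbol{H}(\mathbf{curl},\Omega)}
\newcommand{\Hz}{\boldsymbol{H}_0(\mathbf{curl},\Omega)}
\newcommand{\Ds}{\boldsymbol{\mathcal{D}}_\sigma}
\newcommand{\Dom}{\mathbf{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{Analytic semi-groups for the Stokes operator with Navier-type boundary conditions on rough domains:\\ the exact range of exponents in $[1,\infty]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Stokes operator with Navier-type boundary conditions on a bounded domain of $\R^3$ with finite first Betti number. The domain and its exterior are only assumed to be uniform, so the boundary may be fractal. We determine all $p\in[1,\infty]$ for which the operator generates a bounded analytic semi-group on the solenoidal $L^p$ fields, with or without flux conditions. It always does so for $1\le p\le2$, the case $p=1$ included. For $2<p<\infty$ it does so if and only if the Helmholtz projection is bounded on $L^p$. For $p=\infty$ it does so if and only if harmonic functions with zero Neumann data satisfy a local Lipschitz estimate. We deduce maximal regularity and $L^p-L^q$ estimates. Finally, we show that one inward cusp, even a log-Lipschitz one, destroys the result for every $p\ne2$.
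\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with boundary $\Gamma$. This paper deals with the evolution Stokes system
\begin{equation}\label{stokes}
\frac{\partial\bu}{\partial t}-\Delta\bu+\nabla\pi=\ff,\quad \dv\bu=0\quad\text{in }\Omega\times(0,T),\qquad \bu(0)=\bu_0\quad\text{in }\Omega,
\end{equation}
for a velocity $\bu$ and a pressure $\pi$, under the Navier-type conditions
\begin{equation}\label{nbc}
\bu\cdot\bn=0,\qquad \curl\bu\times\bn=\boldsymbol{0}\qquad\text{on }\Gamma\times(0,T).
\end{equation}
On a flat wall, \eqref{nbc} describes slip without friction. Al Baba, Amrouche and Escobedo \cite[Theorem 1.1]{AAE} proved that this problem is governed by a bounded analytic semi-group when $\Gamma$ is of class $C^{2,1}$ and $1<p<\infty$. Our aim is to decide the question for every $p\in[1,\infty]$, on domains whose boundary need not be Lipschitz, or even rectifiable.

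A domain $O$ is called \emph{uniform} if there is $\varepsilon\in(0,1]$ such that any $a,b\in O$ are joined by a curve $\gamma:[0,\ell]\to O$, parametrized by arc length, with
\begin{equation}\label{unif}
\ell\le|a-b|/\varepsilon,\qquad \dist(\gamma(s),\partial O)\ge\varepsilon\min(s,\ell-s).
\end{equation}
We fix an open ball $\vartheta\supset\overline\Omega$. Except in Theorem \ref{cusp} and its proof, we assume the following.

\medskip
\noindent\textbf{Condition U}: the set $\vartheta\setminus\overline\Omega$ has finitely many components $\Omega_i$, whose closures are pairwise disjoint and cover $\Gamma$. The domains $\Omega$ and $\Omega_i$ are uniform. The first Betti number of $\Omega$ is finite, that is, the smooth curl-free fields on $\Omega$ form a finite dimensional space modulo gradients.
\medskip

Condition U holds for every bounded Lipschitz or weakly Lipschitz domain. It also holds for the image of a ball under any quasiconformal map of $\R^3$, and for a prism over the von Koch snowflake.

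\subsection{The operators, with and without flux.}

Since $\bn$ may not exist, the conditions \eqref{nbc} are expressed through function spaces. For $1\le p\le\infty$ we set
\begin{align*}
\Ls{p}&=\{\ff\in\bL^p(\Omega);\ \langle\ff,\nabla\phi\rangle=0\ \text{for all }\phi\in\mathcal D(\R^3)\},\\
\bX_p&=\{\ff\in\bL^p(\Omega);\ \langle\ff,\bw\rangle=0\ \text{for all }\bw\in\bL^\infty(\Omega)\text{ with }\curl\bw=\boldsymbol0\},
\end{align*}
where $\langle\ff,\bg\rangle=\int_\Omega\ff\cdot\overline{\bg}$. In the setting of \cite{AAE}, $\bX_p$ is the subspace of $\Ls p$ of fields with no flux through the cuts. The Helmholtz projection $P$ is the orthogonal projection of $\bL^2(\Omega)$ onto $\Ls2$. Let $\Hc=\{\bv\in\bL^2(\Omega);\ \curl\bv\in\bL^2(\Omega)\}$, and let $\Hz$ be the closure of $\boldsymbol{\mathcal D}(\Omega)$ in this space. The Stokes operator is the non-negative self-adjoint operator on $\Ls2$ given by
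\[
\Dom(A)=\{\bu\in\Ls2;\ \curl\bu\in\Hz\},\qquad A\bu=\curl\curl\bu=-\Delta\bu .
\]
We write $T(z)=e^{-zA}$. Let $\cE(\Omega)$ be the set of $p\in[1,\infty]$ such that, for every $\nu<\pi/2$,
\begin{equation}\label{gen}
\|T(z)\ff\|_{p}\le C_\nu\|\ff\|_{p},\qquad |\arg z|\le\nu,\quad \ff\in\Ls p\cap\bL^2(\Omega).
\end{equation}
For such $p$, $T$ induces bounded analytic semi-groups of angle $\pi/2$ on $\Ls p$ and on $\bX_p$, which are strongly continuous if $p<\infty$ (Section \ref{sec:low}). Their generators are denoted by $-A_p$ and $-A'_p$.

\subsection{Generation of analytic semi-groups.}

Put $\Omega(x,r)=\Omega\cap B(x,r)$. We call $h\in H^1_{loc}(\Omega(x,r))$ \emph{Neumann harmonic} in $\Omega(x,r)$ if $\nabla h\in\bL^2(\Omega(x,r))$ and $\langle\nabla h,\nabla\phi\rangle=0$ for every $\phi\in H^1(\Omega)$ vanishing outside a compact subset of $B(x,r)$. For $2<p\le\infty$, we say that $(RH_p)$ holds if
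\begin{equation}\label{RH}
\|\nabla h\|_{L^p(\Omega(x,r))}\le C\,r^{3/p-3/2}\|\nabla h\|_{L^2(\Omega(x,2r))}
\end{equation}
for all $x\in\R^3$, all $r>0$ and all $h$ Neumann harmonic in $\Omega(x,2r)$. Our main result is the following.

\begin{theo}\label{main}
Let $\Omega$ satisfy Condition U.

\noindent(i) For every $1\le p\le2$, the operators $-A_p$ and $-A'_p$ generate bounded analytic semi-groups of angle $\pi/2$ on $\Ls p$ and $\bX_p$. In other words, $[1,2]\subset\cE(\Omega)$.

\noindent(ii) For $2<p\le\infty$ the following are equivalent:
\begin{itemize}
\item[(a)] $p\in\cE(\Omega)$;
\item[(b)] there are $C,\lambda_0>0$ such that $\lambda\|(\lambda+A)^{-1}\ff\|_p\le C\|\ff\|_p$ for all $\ff\in\bX_p$ and all real $\lambda\ge\lambda_0$;
\item[(c)] $(RH_p)$ holds.
\end{itemize}
If $p<\infty$, they are also equivalent to
\begin{itemize}
\item[(d)] $P$ is bounded on $\bL^p(\Omega)$.
\end{itemize}
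(iii) The number $p_\Omega=\sup\cE(\Omega)$ belongs to $(2,\infty]$, and $\cE(\Omega)$ is either $[1,p_\Omega)$ or $[1,\infty]$.
\end{theo}

\begin{coro}\label{classes}
If $\Omega$ is convex, or of class $C^{1,\beta}$ with $\beta>0$, then $\cE(\Omega)=[1,\infty]$. If $\Omega$ is of class $C^1$, then $\cE(\Omega)\supset[1,\infty)$, and equality may occur. The exponents that belong to $\cE(\Omega)$ for every bounded Lipschitz domain are exactly those of $[1,3]$.
\end{coro}

The theorem of \cite{AAE} is also stated on two spaces of distributions. Proposition \ref{three} shows that both coincide with $\Ls p$, so Theorem \ref{main} contains these cases too. Our second result shows that the hypothesis on the exterior cannot be removed.

\begin{theo}\label{cusp}
Let $\mathsf g$ be continuous and strictly increasing, with $\mathsf g(s)=o(s)$ and $\mathsf g(2s)\le C\mathsf g(s)$ as $s\to0^+$. Let $\Omega$ be a bounded domain which coincides near the origin with the complement of the spike $\{x_3\ge0,\ |(x_1,x_2)|\le \mathsf g(x_3)\}$. Then, for every $p\in[1,\infty]\setminus\{2\}$,
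\[
\sup\big\{\lambda\|(\lambda+A)^{-1}\ff\|_p;\ \ff\in\Ds(\Omega),\ \|\ff\|_p=1\big\}\longrightarrow\infty\qquad\text{as }\lambda\to\infty .
\]
\end{theo}

Here $\Ds$ denotes the solenoidal test fields. With $\mathsf g(s)=s/|\log s|$, the domain can be a topological ball whose boundary is smooth away from one point and of class $C^{0,\beta}$ for all $\beta<1$.

For \emph{smooth domains}, analyticity for $1<p<\infty$ goes back to Miyakawa \cite{Miy}. On such domains the end points can be reached through kernel bounds for the vector Laplacian; see Kunstmann \cite{Ku} for these bounds in the class $C^{2,1}$.

For \emph{Lipschitz domains}, Mitrea and Monniaux \cite{MiMo} proved analyticity in a neighbourhood of $[3/2,3]$, and Kunstmann and Uhl \cite{KU} obtained spectral multiplier theorems. The closest earlier work is that of McIntosh and Monniaux \cite{McMo}, on domains covered by finitely many bilipschitz images of a ball. They prove analyticity, and a bounded $H^\infty$-calculus, in a range which in dimension three reads
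\[
\max\{1,\,3p_H/(3+p_H)\}<p<p^H .
\]
Here $(p_H,p^H)\ni2$ is the interval on which forms of all degrees have a Hodge decomposition, so that $p^H\le p_\Omega$. The lower limit equals $1$ on Lipschitz domains, and is shown to be less than $6/5$ on weakly Lipschitz domains. In these two classes Theorem \ref{main} provides all of $[1,2]$, the exact upper limit and the criterion for $p=\infty$. For fractal boundaries we know of no earlier result with $p\neq2$. On the other hand, \cite{McMo} covers all dimensions and domains with cracks. We do not treat these, and we make no claim on the $H^\infty$-calculus.

For the \emph{Dirichlet condition} the picture is reversed. Shen \cite{Sh26} obtained analyticity on Lipschitz domains of $\R^3$ for $3/2-\epsilon<p\le\infty$, and related its failure for small $p$ to the Helmholtz decomposition. Binz and Gaudin \cite{BG} showed that on $C^{1,\beta}$ domains there is no $C_0$ semi-group on $\Ls1$, although there is one on $\bL^1$ modulo gradients.

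Our proof rests on one fact: a field $\bv$ with $\curl\bv\in\Hz$ is \emph{bounded modulo a gradient}, with a scale invariant local estimate. Several ingredients are borrowed. The use of potentials to go below the Hodge range comes from \cite{McMo}. Correcting a vector potential by a gradient is classical, see \cite{ABDG}; what we add is a pointwise bound on uniform domains. The reduction of a curl--curl system to scalar H\"older estimates appears in \cite{KK,Al}. Finite propagation speed is used as in \cite{CGT}. The link between reverse H\"older inequalities and gradient bounds, which gives (c)$\Rightarrow$(d), is due to Shen \cite{Sh05}; see also \cite{AC,CJKS}. The implication (b)$\Rightarrow$(c) needs a separate absorption argument, because (b) only concerns solenoidal data.

\subsection{Maximal regularity and decay of solutions.}

The next two statements carry the maximal regularity and decay estimates of \cite[Theorems 1.2 and 1.3]{AAE} over to our setting.

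\begin{theo}\label{maxreg}
Let $1<p<p_\Omega$, $1<q<\infty$ and $0<T\le\infty$. For every $\ff\in L^q(0,T;\Ls p)$, the problem $\partial_t\bu+A_p\bu=\ff$, $\bu(0)=\boldsymbol0$ has a unique solution, and
\[
\int_0^T\big(\|\partial_t\bu\|_p^q+\|\Delta\bu\|_p^q\big)\,dt\le C(p,q,\Omega)\int_0^T\|\ff\|_p^q\,dt .
\]
If also $p'<p_\Omega$, the same estimate holds for \eqref{stokes}--\eqref{nbc} with $\bu_0=\boldsymbol0$ and any $\ff\in L^q(0,T;\bL^p(\Omega))$, the pressure being given by $\nabla\pi=\ff-P\ff$.
\end{theo}

We shall see that $A$ has compact resolvent. Let $\lambda_1$ be its first positive eigenvalue and $\Pi$ the orthogonal projection onto its kernel.

\begin{theo}\label{decay}
The projection $\Pi$ extends continuously to $\Ls1$. Let $1\le p\le q$ with $q\in\cE(\Omega)$, let $\bu_0\in\Ls p$ and $\bu(t)=T(t)\bu_0$. For $0<\mu<\lambda_1$, every integer $m\ge0$ and $t>0$,
\[
\|\partial_t^m(\bu(t)-\Pi\bu_0)\|_q\le Ce^{-\mu t}\,t^{-m-\frac32(\frac1p-\frac1q)}\|\bu_0\|_p .
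\]
If $q\le2$, we also have $\|\curl\bu(t)\|_q\le Ce^{-\mu t}t^{-\frac12-\frac32(\frac1p-\frac1q)}\|\bu_0\|_p$. If $\bu_0\in\bX_p$, then $\Pi\bu_0=\boldsymbol0$.
\end{theo}

\subsection{Plan of the paper.}
Section \ref{sec:prelim} collects notation and facts on uniform domains. The estimates modulo gradients are established in Section \ref{sec:op}. Theorem \ref{main} and Corollary \ref{classes} are proved in Section \ref{sec:an}, and Theorem \ref{cusp} in Section \ref{sec:cusp}. Section \ref{sec:time} treats the evolution problem.

\section{Notations and preliminary results}\label{sec:prelim}

\subsection{Functional framework}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\phi_S=\fint_S\phi$ for a mean value, and $O(x,r)=O\cap B(x,r)$. The letters $\Lambda$ and $r_0$ denote a large and a small constant depending only on $\Omega$. They are adjusted finitely many times, and are fixed from Proposition \ref{key} on. For $g$ extended by zero we put
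\[
\cI g(x)=\int_{\R^3}\frac{|g(y)|}{|x-y|^2}\,dy,\qquad \cI_rg(x)=\int_{B(x,r)}\frac{|g(y)|}{|x-y|^2}\,dy .
\]
By Young's inequality, $\|\cI_rg\|_q\le Cr\|g\|_q$ for $1\le q\le\infty$.

Given $r>0$, let $Q_k=r(k+[0,1)^3)$, $k\in\mathbb Z^3$. On $\bL^2(\Omega)$ we use the norms
\[
N_{r,q}(\ff)=r^{3/q-3/2}\,\big\|\big(\|\ff\|_{L^2(\Omega\cap Q_k)}\big)_k\big\|_{\ell^q},\qquad 1\le q\le\infty .
\]
The norms $N_{r,q}$ and $N_{r,q'}$ are dual to each other, and for fixed $r$ they are equivalent to $\|\cdot\|_2=N_{r,2}$. H\"older's inequality and the inclusions between the $\ell^q$ spaces give
\begin{gather}
N_{r,q}(\ff)\le\|\ff\|_q\ \ (q\ge2),\qquad \|\ff\|_q\le N_{r,q}(\ff)\ \ (q\le2),\label{N1}\\
N_{r,q}(\ff)\le r^{3/q-3/p}N_{r,p}(\ff)\qquad(p\le q),\label{N2}\\
C^{-1}N_{r,q}(\ff)\le N_{s,q}(\ff)\le C(r/s)^{3/2}N_{r,q}(\ff)\qquad(s\le r,\ q\ge2).\label{N3}
\end{gather}
Lebesgue's differentiation theorem and Fatou's lemma give $\|\ff\|_q\le\liminf_{r\to0}N_{r,q}(\ff)$.

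\subsection{Some properties of uniform domains}

Let $O$ be a bounded uniform domain. For $a,b,\gamma$ as in \eqref{unif} set
\[
B_s=B\big(\gamma(s),\tfrac\varepsilon2\min(s,\ell-s)\big),\qquad S_{ab}=\bigcup_{0<s<\ell}B_s\subset O,\qquad \kappa=3/\varepsilon .
\]
For $s\le\ell/2$ we have $B_s\subset B(a,2s)$, and these two balls have comparable volumes. In particular
\begin{equation}\label{dens}
|O(x,r)|\ge cr^3\qquad\text{for }x\in\overline O,\ 0<r\le\operatorname{diam}O,
\end{equation}
and therefore $|\partial O|=0$. The next lemma is standard, but we need its precise form.

\begin{lemma}\label{cigar}
(i) If $\phi\in W^{1,1}_{loc}$ near $\overline{S_{ab}}$ and $a,b$ are Lebesgue points of $\phi$, then
\begin{equation}\label{chain}
|\phi(a)-\phi(b)|\le2\int_0^\ell\fint_{B_s}|\nabla\phi|\,dy\,ds\le C\big(\cI(1_{S_{ab}}\nabla\phi)(a)+\cI(1_{S_{ab}}\nabla\phi)(b)\big).
\end{equation}
(ii) If $a,b\in B(x,r)$, then $S_{ab}\subset B(x,\kappa r)$. If $x\notin O$ and $a,b\notin B(x,R)$, then $S_{ab}$ does not meet $B(x,\varepsilon R/8)$.

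\noindent(iii) Let $x\in\overline O$, $r\le\operatorname{diam}O$ and $\nabla\phi\in L^1(O(x,\kappa r))$. Then
\begin{equation}\label{poinc}
|\phi-\phi_{O(x,r)}|\le C\,\cI(1_{O(x,\kappa r)}\nabla\phi)\qquad\text{a.e. in }O(x,r).
\end{equation}
\end{lemma}

\begin{proof}
(i) The function $s\mapsto\phi_{B_s}$ is locally Lipschitz on $(0,\ell)$, with derivative at most $2\fint_{B_s}|\nabla\phi|$. Its limits at the end points are $\phi(a)$ and $\phi(b)$. For the second inequality use $\int_0^\infty s^{-3}1_{B(a,2s)}(y)\,ds=2|y-a|^{-2}$, and the same identity at $b$.

(ii) The first claim follows from $\ell\le2r/\varepsilon$. For the second, let $y\in B_s$ with, say, $s\le\ell/2$. Then $|y-x|\ge\varepsilon s/2$ because $x\notin O$, and $|y-x|\ge R-2s$. Use the first bound if $s\ge R/4$ and the second otherwise.

(iii) Put $g=1_{O(x,\kappa r)}\nabla\phi$ and average \eqref{chain} over $b\in O(x,r)$. By \eqref{dens}, the mean of $\cI g$ is at most $Cr^{-2}\|g\|_{L^1}\le C\,\cI g(a)$.
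\end{proof}

Inequality \eqref{poinc} contains the Poincar\'e inequalities in $L^q$, $1\le q\le\infty$. We also use the theorem of Jones \cite{Jo}: for $1\le q\le\infty$ there is a bounded extension operator from $W^{1,q}(O)$ to $W^{1,q}(\R^3)$.

\begin{lemma}\label{density}
(i) For $1\le p<\infty$, $\Ls p$ annihilates $\nabla W^{1,p'}(\Omega)$, and $\Ds(\Omega)$ is dense in $\Ls p$.

\noindent(ii) A function $\zeta\in H^1(\R^3)$ which vanishes a.e. outside $\Omega$ belongs to $H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
(i) The first claim follows by extension and mollification. If $\bg\in\bL^{p'}(\Omega)$ annihilates $\Ds(\Omega)$, then $\bg=\nabla\phi$ by de Rham's theorem, and $\phi\in W^{1,p'}(\Omega)$ by \eqref{poinc}. The Hahn--Banach theorem gives the density.

(ii) By \eqref{dens} for the $\Omega_i$, $\zeta$ vanishes on a fixed proportion of each small ball centred on $\Gamma$. With $d=\dist(\cdot,\Gamma)$, Poincar\'e's inequality in these balls gives
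\[
\|\zeta\|_{L^2(d<\delta)}\le C\delta\|\nabla\zeta\|_{L^2(d<3\delta)}=o(\delta).
\]
So the cut-offs of $\zeta$ at distance $\delta$ from $\Gamma$ converge to $\zeta$ in $H^1$.
\end{proof}

\subsection{Two results from real analysis}

The first is Gehring's lemma \cite[Chapter V]{Gi}.

\begin{theo}\label{gehring}
Let $1\le s<t<\infty$ and $K>1$. Suppose that $0\le g\in L^t_{loc}(B_0)$ satisfies $(\fint_Bg^t)^{1/t}\le C_0(\fint_{KB}g^s)^{1/s}$ for all balls $B$ such that $KB$ is contained in the ball $B_0$. Then the same holds with $t$ replaced by a larger exponent. The new exponent and the new constant depend only on $s,t,K,C_0$.
\end{theo}

The second is a special case of \cite[Theorem 3.1]{Sh05}.

\begin{theo}\label{shen}
Let $S$ be a bounded linear operator on $L^2(\R^3)^3$ and let $t>2$. Suppose that $(\fint_B|S\ff|^t)^{1/t}\le C(\fint_{2B}|S\ff|^2)^{1/2}$ for every ball $B$ and every $\ff$ vanishing on $3B$. Then $S$ is bounded on $L^p$ for $2<p<t$.
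\end{theo}

\section{The Stokes operator}\label{sec:op}

\subsection{The operator $\curl\curl$ and finite propagation speed}

On any open set, the adjoint of $\curl$ with domain $\Hc$ is $\curl$ with domain $\Hz$. Hence
\[
M\bv=\curl\curl\bv,\qquad \Dom(M)=\{\bv\in\Hc;\ \curl\bv\in\Hz\},
\]
is non-negative and self-adjoint on $\bL^2(\Omega)$. It vanishes on curl-free fields, it leaves $\Ls2$ invariant, and its part in that space is $A$. The operator $\cC(\bv,\bpsi)=(\curl\bpsi,\curl\bv)$ with domain $\Hc\times\Hz$ is also self-adjoint, and $\cC^2(\bv,\boldsymbol0)=(M\bv,\boldsymbol0)$.

\begin{lemma}\label{speed}
Let $F(\xi)=\int_\R\widehat F(t)e^{it\xi}dt$, with $[F]=\int(1+|t|)^3|\widehat F(t)|\,dt<\infty$. For $r>0$, $K\subset\R^3$ closed and $U\in\bL^2(\Omega)^2$,
\begin{equation}\label{fs}
\|F(r\cC)U\|_{L^2(\Omega\cap K)}\le\int_\R|\widehat F(t)|\,\|U\|_{L^2(\Omega\cap\{\dist(\cdot,K)\le r|t|\})}\,dt .
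\end{equation}
Consequently $N_{r,q}(F(r\cC)U)\le C[F]\,N_{r,q}(U)$ for $1\le q\le\infty$.
\end{lemma}

\begin{proof}
Let $\eta=e^{-\lambda\dist(\cdot,K)}$ with $\lambda>0$. Multiplication by $\eta$ preserves $\Dom(\cC)$, and $|[\cC,\eta]U|\le\lambda\eta|U|$. Differentiating $\|\eta e^{it\cC}U\|_2^2$, we obtain $\|\eta e^{it\cC}U\|_2\le e^{\lambda|t|}\|\eta U\|_2$, first on $\Dom(\cC)$ and then by density. If $U$ vanishes where $\dist(\cdot,K)\le|t|$, we let $\lambda\to\infty$ and find $e^{it\cC}U=0$ on $K$. As $e^{it\cC}$ is unitary, \eqref{fs} follows. Finally, the $r|t|$-neighbourhood of $Q_k$ meets at most $C(1+|t|)^3$ cubes.
\end{proof}

Put $R_r=(I+r^2M)^{-1}$. The choices $F=1/(1+\xi^2)$ and $F=\xi/(1+\xi^2)$ give, for $\bg\in\bL^2(\Omega)$ and $\bpsi\in\Hz$,
\begin{equation}\label{res}
N_{r,q}(R_r\bg)+rN_{r,q}(\curl R_r\bg)\le CN_{r,q}(\bg),\qquad rN_{r,q}(R_r\curl\bpsi)\le CN_{r,q}(\bpsi).
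\end{equation}

\subsection{Vector potentials with a pointwise bound}

\begin{prop}\label{pot}
Let $x\in\overline\Omega$, $r\le r_0$ and $\bu\in\Ds(\Omega(x,r))$. There is $\bpsi\in\Hz$ such that
\[
\curl\bpsi=\bu,\qquad |\bpsi|\le C\,1_{B(x,\Lambda r)}\,\cI\bu .
\]
\end{prop}

\begin{proof}
We may take $\bu$ real and non-zero. The function $\omega=\cI\bu$ is positive, bounded and continuous, and $\omega(y)\simeq\|\bu\|_1|y-x|^{-2}$ for $|y-x|\ge2r$. Moreover
\begin{equation}\label{A1}
\fint_B\omega\le C\inf_B\omega\qquad\text{for every ball }B,
\end{equation}
because the functions $|\cdot-z|^{-2}$ have this property uniformly in $z$.

\emph{Step 1: a potential in $\R^3$.} The field $\bPsi_0=\curl(-\Delta)^{-1}\bu$ satisfies $\curl\bPsi_0=\bu$ and $|\bPsi_0|\le\omega$. Outside $\overline B(x,r)$ it is a gradient $\nabla\theta_0$. We normalize $\theta_0$ so that $|\theta_0|\le Cr\omega$ for $2r\le|y-x|\le3r$. Let $\chi_0$ be smooth, equal to $0$ on $B(x,2r)$ and to $1$ outside $B(x,3r)$, with $|\nabla\chi_0|\le C/r$. Then $\bPsi=\bPsi_0-\nabla(\chi_0\theta_0)$ is smooth and supported in $\overline B(x,3r)$, with $\curl\bPsi=\bu$ and $|\bPsi|\le C\omega$.

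If $\overline B(x,3r)\subset\Omega$ we are done. Otherwise this ball meets some $\overline{\Omega_i}$. Put $R=25r/\varepsilon$. For $r_0$ small we have $B(x,3R)\setminus\Omega\subset\overline{\Omega_i}$ and $\operatorname{diam}\Omega_i>6R$.

\emph{Step 2: $\bPsi$ is a gradient in $\Omega_i$.} For a closed polygon $c$ in $\vartheta\setminus\overline\Omega$, let $\boldsymbol\beta_c$ be the Biot--Savart field of the unit current along $c$. It is smooth and curl-free away from $c$, and Fubini's theorem gives
\[
\int_c\bPsi\cdot dy=\int_c\bPsi_0\cdot dy=\int_\Omega\bu\cdot\boldsymbol\beta_c .
\]
Since the first Betti number is finite, there are polygons $c_1,\dots,c_n$, depending only on $\Omega$, such that in $\Omega$ each $\boldsymbol\beta_c$ is a linear combination of the $\boldsymbol\beta_{c_j}$ plus a gradient. Take $r_0$ smaller than the distance from these polygons to $\overline\Omega$. Then each $\boldsymbol\beta_{c_j}$ is a gradient in $B(x,r)$, so all the above integrals vanish. Hence $\bPsi=\nabla\theta$ in $\Omega_i$.

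Now $x\notin\Omega_i$ and $\varepsilon R/8>3r$. By Lemma \ref{cigar}, $\theta$ takes a single value on $\Omega_i\setminus B(x,R)$. We choose this value to be $0$.

\emph{Step 3: extension of $\theta$.} Let $d_\omega(a,b)$ be the infimum of $\int_\sigma\omega\,ds$ over all rectifiable curves $\sigma$ joining $a$ to $b$ in $\R^3$. We claim that
\begin{equation}\label{lipw}
|\theta(a)-\theta(b)|\le C_1d_\omega(a,b),\qquad a,b\in\Omega_i .
\end{equation}
Let $B_s$ be the balls attached to $a,b$ in $\Omega_i$. Let $\sigma$ be any curve from $a$ to $b$, parametrized by arc length. For $s\le\ell/2$ we have $\varepsilon s\le|a-b|$, so the point $\sigma(\varepsilon s)$ is defined, and it lies in $B(a,2s)$. By \eqref{A1},
\[
\fint_{B_s}|\nabla\theta|\le C\fint_{B(a,2s)}\omega\le C\omega(\sigma(\varepsilon s)).
\]
We integrate over $(0,\ell/2)$ and argue in the same way from $b$. Then \eqref{chain} gives \eqref{lipw}.

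The McShane extension $\Theta(y)=\inf_{a\in\Omega_i}(\theta(a)+C_1d_\omega(a,y))$ is therefore Lipschitz on $\R^3$, equals $\theta$ on $\Omega_i$, and satisfies $|\nabla\Theta|\le C_1\omega$. The shell $R\le|y-x|\le2R$ meets $\Omega_i$, so $\Theta$ vanishes at one of its points. Hence $|\Theta|\le CR\omega$ on the shell. Multiplying by a cut-off equal to $1$ on $B(x,R)$, we may assume that $\Theta=0$ outside $B(x,2R)$, while still $\Theta=\theta$ on $\Omega_i$ and $|\nabla\Theta|\le C\omega$. The field $\bpsi=\bPsi-\nabla\Theta$ has the required curl and the required bound.

\emph{Step 4: the boundary condition.} By a partition of unity, it suffices to show that $\eta\bpsi\in\Hz$ for smooth $\eta$ supported close to a point $z\in\Gamma$. If $z\notin B(x,3R)$, then $\bpsi=\boldsymbol0$ near $z$. Otherwise choose $\delta$ so small that $B(z,\kappa\delta)\subset B(x,3R)$ and $\bu=\boldsymbol0$ on $B(z,\kappa\delta)$. In that ball $\bpsi=\nabla\zeta$, with $\zeta$ Lipschitz. Since $\bpsi=\boldsymbol0$ in $\Omega_i$, Lemma \ref{cigar} shows that $\zeta$ takes a single value on $\Omega_i(z,\delta)$, say $0$. Thus $\zeta=0$ on $B(z,\delta)\setminus\Omega$. For $\eta\in\mathcal D(B(z,\delta))$ we conclude that
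\[
\eta\bpsi=\nabla(\eta\zeta)-\zeta\nabla\eta\in\nabla H^1_0(\Omega)+\boldsymbol H^1_0(\Omega)\subset\Hz .\qedhere
\]
\end{proof}

\begin{coro}\label{local}
Let $x\in\overline\Omega$, $r\le r_0$ and $\bv\in\Hc$. There is $\phi\in H^1_{loc}(\Omega(x,r))$ such that
\[
|\bv-\nabla\phi|\le C\,\cI(1_{\Omega(x,\Lambda r)}\curl\bv)\qquad\text{a.e. in }\Omega(x,r).
\]
\end{coro}

\begin{proof}
Let $g=\cI(1_{\Omega(x,\Lambda r)}\curl\bv)\in L^2(\Omega)$. For $\bu\in\Ds(\Omega(x,r))$, Proposition \ref{pot} and Fubini's theorem give
\[
|\langle\bu,\bv\rangle|=|\langle\bpsi,\curl\bv\rangle|\le C\int|\bu|\,g .
\]
The Hahn--Banach theorem in $L^1(g\,dy)$ provides $\bw$ with $|\bw|\le Cg$ such that $\bv-\bw$ annihilates $\Ds(\Omega(x,r))$. By de Rham's theorem, $\bv-\bw$ is a gradient in $\Omega(x,r)$.
\end{proof}

We now glue these local decompositions.

\begin{prop}\label{glue}
Let $r\le r_0$. Every $\bv\in\Hc$ can be written $\bv=\nabla\phi+\bw$, with $\phi\in H^1(\Omega)$ and
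\begin{equation}\label{gauge}
|\bw(y)|\le C\,\cI_{\Lambda r}(\curl\bv)(y)+Cr^{-3}\int_{\Omega(y,\Lambda r)}|\bv|\qquad\text{for a.e. }y\in\Omega .
\end{equation}
Moreover, $\bw$ lies at $L^2$-distance at most $Cr\|\curl\bv\|_2$ from a finite dimensional space $\boldsymbol Y_r$ which does not depend on $\bv$.
\end{prop}

\begin{proof}
Take a smooth partition of unity $(\eta_k)$ of $\R^3$, with $\eta_k$ supported in the doubled cube $2Q_k$ and $|\nabla\eta_k|\le C/r$. Keep the indices for which $2Q_k$ meets $\Omega$, and pick $x_k\in2Q_k\cap\Omega$, so that $2Q_k\subset B(x_k,4r)$. Write $i\sim k$ if $2Q_i$ meets $2Q_k$; in that case $|x_i-x_k|<8r$.

On $V_k=\Omega(x_k,12\kappa r)$, Corollary \ref{local} gives $\bv=\nabla\phi_k+\bw_k$ with $|\bw_k|\le C\cI_{Cr}(\curl\bv)$. By \eqref{poinc}, $\phi_k\in H^1(\Omega(x_k,12r))$. We choose $\phi_k$ with mean zero on this set, and put $\phi=\sum\eta_i\phi_i\in H^1(\Omega)$. For $i\sim k$, let $c_{ik}$ be the mean of $\phi_i-\phi_k$ on $\Omega(x_k,4r)$. Since $\sum\nabla\eta_i=0$, the field $\bw=\bv-\nabla\phi$ is given in $\Omega\cap Q_k$ by
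\begin{equation}\label{sums}
\bw=\sum_{i\sim k}\eta_i\bw_i-\sum_{i\sim k}(\phi_i-\phi_k-c_{ik})\nabla\eta_i-\sum_{i\sim k}c_{ik}\nabla\eta_i .
\end{equation}
On $\Omega(x_k,4\kappa r)\subset V_i\cap V_k$ we have $\nabla(\phi_i-\phi_k)=\bw_k-\bw_i$. We apply \eqref{poinc} and the identity $\int_{\R^3}|y-z|^{-2}|z-z'|^{-2}dz=C|y-z'|^{-1}$. For $\Lambda$ large enough this gives
\[
|\phi_i-\phi_k-c_{ik}|\le C\,\cI_{Cr}\cI_{Cr}(\curl\bv)\le Cr\,\cI_{\Lambda r}(\curl\bv)\qquad\text{in }\Omega\cap Q_k .
\]
So the first two sums in \eqref{sums} are bounded by $C\cI_{\Lambda r}(\curl\bv)$. The third defines an element of the span $\boldsymbol Y_r$ of the fields $1_{\Omega\cap Q_k}\nabla\eta_i$. This proves the last assertion.

Finally, $\Omega(x_k,4r)\subset\Omega(x_i,12r)$. By \eqref{dens} and \eqref{poinc}, for $y\in\Omega\cap Q_k$,
\[
\frac{|c_{ik}|}{r}\le \frac{C}{r^3}\sum_{j\in\{i,k\}}\int_{V_j}(|\bv|+|\bw_j|)\le \frac C{r^3}\int_{\Omega(y,\Lambda r)}\big(|\bv|+r|\curl\bv|\big).
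\]
This is bounded by the right-hand side of \eqref{gauge}.
\end{proof}

\begin{coro}\label{compact}
The operator $A$ has compact resolvent. The space $\bX_2$ is the orthogonal complement of the curl-free fields of $\bL^2(\Omega)$.
\end{coro}

\begin{proof}
If $\bv\in\Ls2\cap\Hc$, then $\bv=P\bw$. A bounded set of such fields thus lies within distance $Cr$ of $P\boldsymbol Y_r$ for every small $r$, and so it is relatively compact in $\bL^2(\Omega)$. For the second claim, \eqref{gauge} shows that a curl-free field of $\bL^2(\Omega)$ is the sum of an element of $\nabla H^1(\Omega)$ and of a bounded curl-free field.
\end{proof}

\subsection{An estimate for the vorticity}

\begin{prop}\label{morrey}
There is $\alpha\in(0,1/2)$ such that, for $\bv\in\Dom(M)$, $x\in\Omega$ and $0<\rho\le r\le r_0$,
\begin{equation}\label{mor}
\|\curl\bv\|_{L^2(\Omega(x,\rho))}\le C\Big(\frac\rho r\Big)^{\frac12+\alpha}m,\qquad m=\|\curl\bv\|_{L^2(\Omega(x,r))}+r\|M\bv\|_{L^2(\Omega(x,r))}.
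\end{equation}
In particular, $\cI_r(\curl\bv)(x)\le Cr^{-1/2}m$.
\end{prop}

\begin{proof}
The last assertion follows from \eqref{mor} by the Cauchy--Schwarz inequality on dyadic shells.

To prove \eqref{mor}, take $\bv$ real and dilate so that $r=1$. All the constants used below are invariant under dilations. Let $\bb$ be the extension of $\curl\bv$ by zero. As $\curl\bv\in\Hz$, we have $\curl\bb=1_\Omega M\bv$ in $\R^3$. Let $\chi\in\mathcal D(B(x,1))$ equal $1$ on $B(x,1/2)$. The Helmholtz decomposition in $\R^3$ and Sobolev's inequality give
\[
\chi\bb=\boldsymbol W+\nabla\theta,\qquad \dv\boldsymbol W=0,\qquad \|\boldsymbol W\|_{L^6(\R^3)}+\|\nabla\theta\|_{L^2(\R^3)}\le Cm .
\]
Since $\|\boldsymbol W\|_{L^2(B(x,\rho))}\le Cm\rho$, it remains to estimate $\nabla\theta$.

The function $\theta$ is harmonic in $\Omega(x,1/2)$. Hence $\rho^{-3/2}\|\nabla\theta\|_{L^2(B(x,\rho))}$ is non-decreasing for $\rho\le\min(\dist(x,\Gamma),1/2)$. The estimate is trivial for $\rho\ge1/100$. We may therefore assume that there is $y\in\Gamma$ with $|y-x|\le\rho\le1/100$.

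For $r_0$ small, $B(x,1)\setminus\Omega$ lies in a single $\overline{\Omega_i}$, and $\nabla\theta=-\boldsymbol W$ in $\Omega_i$. By Poincar\'e's inequality and the theorem of Jones, $\theta|_{\Omega_i}$ has an extension $\Theta$ with $\|\nabla\Theta\|_{L^6(\R^3)}\le C\|\boldsymbol W\|_{L^6}\le Cm$. Adding a constant to $\theta$ and $\Theta$, we assume $\Theta(y)=0$. By Morrey's inequality, $|\Theta|\le k(s):=Cms^{1/2}$ on $B(y,s)$.

Let $s\le1/4$. The functions $\zeta_\pm=(\pm\theta-k(s))_+$ vanish a.e. on $B(y,s)\setminus\Omega$. By Lemma \ref{density}(ii) we may test $\Delta\theta=0$ with $\varphi\min(n\zeta_\pm,1)$, where $0\le\varphi\in\mathcal D(B(y,s))$. Letting $n\to\infty$ gives $\int\nabla\zeta_\pm\cdot\nabla\varphi\le0$. Thus $(|\theta|-k(s))_+$ is subharmonic in $B(y,s)$. By \eqref{dens}, it vanishes on a fixed proportion of $B(y,s/4)$.

Put $\mu(s)=\|\theta\|_{L^\infty(B(y,s))}$. The mean value inequality on the balls $B(z,s/2)$, $z\in B(y,s/4)$, gives
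\[
\mu(s/4)\le k(s)+(1-c)\mu(s)
\]
with $c>0$. For $s=1/4$, the mean value inequality and Poincar\'e's inequality give $\mu(1/16)\le Cm$. By iteration, $\mu(s)\le Cms^\alpha$ for $s\le1/16$ and some $\alpha\in(0,1/2)$.

Finally we test $\Delta\theta=0$ with $\eta^2(\theta-\Theta)\in H^1_0(\Omega)$, where $\eta\in\mathcal D(B(y,4\rho))$ is a cut-off equal to $1$ on $B(y,2\rho)$. This yields
\[
\int_{\Omega(x,\rho)}|\nabla\theta|^2\le C\int_{B(y,4\rho)}\big(|\nabla\Theta|^2+\rho^{-2}|\theta-\Theta|^2\big)\le Cm^2\rho^{1+2\alpha}.\qedhere
\]
\end{proof}

\subsection{The spaces $[\boldsymbol H^{p'}_0(\mathrm{div},\Omega)]'_{\sigma,\tau}$ and $[\boldsymbol T^{p'}(\Omega)]'_{\sigma,\tau}$}

This subsection only serves the comparison with \cite{AAE}. There, $\boldsymbol T^{p'}(\Omega)$ consists of the $\bv\in\boldsymbol H^{p'}_0(\mathrm{div},\Omega)$ with $\dv\bv\in W_0^{1,p'}(\Omega)$. The indices $\sigma,\tau$ select the elements of the dual spaces with zero divergence and zero normal trace.

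\begin{prop}\label{three}
If $\Omega$ is of class $C^{2,1}$ and $1<p<\infty$, both spaces equal $\Ls p$, with equivalent norms.
\end{prop}

\begin{proof}
Clearly $\Ls p$ embeds in both. Let $\ff$ belong to one of them, and let $\bv\in\boldsymbol{\mathcal D}(\Omega)$. Then $\bv=P\bv+\nabla\chi$, where $\chi\in W^{3,p'}(\Omega)$ and $\partial_n\chi=\Delta\chi=0$ on $\Gamma$. The Green formulas which define the normal trace \cite[Section 3.2]{AAE} give $\langle\ff,\nabla\chi\rangle=0$. The norm of $P\bv$ in $\boldsymbol H^{p'}_0(\mathrm{div},\Omega)$ or in $\boldsymbol T^{p'}(\Omega)$ is its $L^{p'}$ norm. So $|\langle\ff,\bv\rangle|=|\langle\ff,P\bv\rangle|\le C\|\ff\|\,\|\bv\|_{p'}$. Hence $\ff\in\bL^p(\Omega)$ and $\ff=P\ff$.
\end{proof}

\section{Analyticity results}\label{sec:an}

\subsection{Analyticity for $1\le p\le2$}\label{sec:low}

Put $k_r(y)=r^{-3}(1+|y|/r)^{-4}$.

\begin{prop}\label{key}
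(i) Let $\bv\in\Dom(M)$ and $r\le r_0$. The field $\bw$ of Proposition \ref{glue} satisfies
\begin{equation}\label{wq}
\|\bw\|_q\le C\big(N_{r,q}(\bv)+r^2N_{r,q}(M\bv)\big),\qquad1\le q\le\infty .
\end{equation}
(ii) Let $\bg\in\bL^2(\Omega)$, $|\arg z|\le\nu<\pi/2$, $\bv=e^{-zM}\bg$ and $r=\min(|z|^{1/2},r_0)$. Then
\begin{equation}\label{heat}
N_{r,q}(\bv)+r^2N_{r,q}(M\bv)\le C_\nu N_{r,q}(\bg),\qquad |\bw|^2\le C_\nu\,k_r*|\bg|^2 .
\end{equation}
\end{prop}

\begin{proof}
(i) After decreasing $r_0$, we can apply Proposition \ref{morrey} at the scale $\Lambda r$ in \eqref{gauge}. We obtain
\begin{equation}\label{ptw}
|\bw(y)|\le Cr^{-3/2}\big\|\,|\bv|+r|\curl\bv|+r^2|M\bv|\,\big\|_{L^2(\Omega(y,\Lambda r))}.
\end{equation}
Take the $L^q$ norm cube by cube. The term $rN_{r,q}(\curl\bv)$ is controlled by \eqref{res}, since $\bv=R_r(\bv+r^2M\bv)$.

(ii) If $|z|=r^2$, apply Lemma \ref{speed} to $U=(\bg,\boldsymbol0)$ and $F(\xi)=\xi^je^{-z\xi^2/|z|}$, $j=0,1,2$. This gives the first estimate. The second follows from \eqref{ptw}, \eqref{fs} and
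\[
r^{-3/2}\|\bg\|_{L^2(\Omega(y,(\Lambda+|t|)r))}\le C(1+|t|)^2\big(k_r*|\bg|^2(y)\big)^{1/2}.
\]
If $|z|>r_0^2$, the spectral theorem bounds $\bv$, $\curl\bv$ and $M\bv$ in $L^2$ by $C_\nu\|\bg\|_2$. This suffices, because $r=r_0$ and $\Omega$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $1\le p\le\infty$, $\ff\in\Ls p\cap\bL^2(\Omega)$ and $\bg\in\bL^2(\Omega)$. Write $e^{-\bar zM}\bg=\nabla\phi+\bw$ as in Proposition \ref{key}(ii). Since $\ff$ is orthogonal to $\nabla\phi$,
\[
|\langle T(z)\ff,\bg\rangle|=|\langle\ff,\bw\rangle|\le\|\ff\|_p\|\bw\|_{p'}\le C_\nu\|\ff\|_p\,N_{r,p'}(\bg).
\]
By duality,
\begin{equation}\label{smooth}
N_{r,p}(T(z)\ff)\le C_\nu\|\ff\|_p,\qquad r=\min(|z|^{1/2},r_0).
\end{equation}
For $p\le2$, this and \eqref{N1} give \eqref{gen}.

Let us also check the semi-group properties announced after \eqref{gen}, for any $p\in\cE(\Omega)$. By Lemma \ref{density}, $T(z)$ defines a bounded operator on $\Ls p$. The family is locally bounded, and $z\mapsto\langle T(z)\ff,\bg\rangle$ is holomorphic for $\bg$ in the norming set $\bL^\infty(\Omega)$. So it is holomorphic in operator norm. For $p\le2$, strong continuity follows from the case $p=2$ by density. For $2<p<\infty$ the semi-group is weakly continuous, hence strongly continuous. Finally, if $\bw$ is bounded and curl-free, then $e^{-zM}\bw=\bw$, and so $\langle T(z)\ff,\bw\rangle=\langle\ff,\bw\rangle$ on $\Ls p$. Thus $\bX_p$ is invariant.
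\end{proof}

\subsection{The case $p>2$: sufficient conditions}

Let $2<p\le\infty$, and write $N_r=N_{r,p}$. The central estimate is
\begin{equation}\label{S}
\|\bu\|_p\le C\big(N_r(\bu)+r^2N_r(A\bu)\big).
\end{equation}
If \eqref{S} holds for all $\bu\in\Dom(A)$ and $r\le r_0$, then $p\in\cE(\Omega)$. Indeed, apply it to $\bu=T(z)\ff$ and use \eqref{heat} and \eqref{N1}.

\begin{proof}[Proof of (d)$\Rightarrow$(a)]
Let $\bu\in\Dom(A)$, and decompose $\bu=\nabla\phi+\bw$ by Proposition \ref{glue}. Then $\bu=P\bw$, and \eqref{S} follows from \eqref{wq}.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(d) for $p<\infty$]
By Theorem \ref{gehring}, applied to $1_\Omega|\nabla h|$, the condition $(RH_p)$ implies $(RH_t)$ for some $t>p$. Define $S\ff=(I-P)(\ff|_\Omega)$, extended by zero. If $\ff$ vanishes on $3B$, then $S\ff=1_\Omega\nabla h$ with $h$ Neumann harmonic in $\Omega\cap2B$. Theorem \ref{shen} shows that $S$, and hence $P$, is bounded on $L^p$.
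\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) for $p=\infty$]
Let $\bu\in\Dom(A)$, $r\le r_0$ and $m=N_r(\bu)+r^2N_r(A\bu)$. By \eqref{res}, $rN_r(\curl\bu)\le Cm$. Fix $x\in\Omega$ and put $r_n=2^{-n}r$. Let $\nabla h_n$ be the orthogonal projection of $\bu$ onto the closed subspace of gradients in $\bL^2(\Omega(x,r_n))$. Since $\bu\in\Ls2$, the function $h_n$ is Neumann harmonic in $\Omega(x,r_n)$. By Corollary \ref{local} and Proposition \ref{morrey},
\begin{equation}\label{approx}
\|\bu-\nabla h_n\|_{L^2(\Omega(x,r_n))}\le Cr_n\|\curl\bu\|_{L^2(\Omega(x,\Lambda r_n))}\le C2^{-n\alpha}r_n^{3/2}m .
\end{equation}
We apply $(RH_\infty)$ to $h_0$ and to $h_{n+1}-h_n$, and obtain
\[
\|\nabla h_0\|_{L^\infty(\Omega(x,r_1))}\le Cm,\qquad \|\nabla h_{n+1}-\nabla h_n\|_{L^\infty(\Omega(x,r_{n+2}))}\le C2^{-n\alpha}m .
\]
By summation, $|\nabla h_n|\le Cm$ on $\Omega(x,r_{n+1})$, uniformly in $n$. With \eqref{approx} this gives $\|\bu\|_{L^2(\Omega(x,r_{n+1}))}\le Cr_n^{3/2}m$. Hence $|\bu(x)|\le Cm$ at every Lebesgue point, which is \eqref{S}.
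\end{proof}

\subsection{The case $p>2$: necessary conditions}

We start with a dual form of Proposition \ref{glue}.

\begin{lemma}\label{split}
Let $\bu\in\bX_2$ and $\rho\le r\le r_0$. Then $\bu=\bu_1+\curl\bpsi$, with $\bu_1\in\bX_p$, $\bpsi\in\Hz$ and
\[
\|\bu_1\|_p\le C(r/\rho)^3N_r(\bu),\qquad N_r(\bpsi)\le C\rho N_r(\bu).
\]
\end{lemma}

\begin{proof}
For $\bv\in\Hc$, let $\bw$ be given by Proposition \ref{glue} at the scale $\rho$. On each cube of side $r$, apply Young's inequality to the first term of \eqref{gauge} and H\"older's inequality to the second. This gives
\[
|\langle\bu,\bv\rangle|=|\langle\bu,\bw\rangle|\le N_r(\bu)N_{r,p'}(\bw)\le CN_r(\bu)\big((r/\rho)^3\|\bv\|_{p'}+\rho N_{r,p'}(\curl\bv)\big).
\]
We extend the functional $(\bv,\curl\bv)\mapsto\langle\bu,\bv\rangle$ to $\bL^{p'}(\Omega)\times\bL^2(\Omega)$ by the Hahn--Banach theorem. As $p'<\infty$, we obtain $\bu_1\in\bL^p(\Omega)$ and $\bpsi\in\bL^2(\Omega)$ with the stated bounds, such that
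\[
\langle\bu-\bu_1,\bv\rangle=\langle\bpsi,\curl\bv\rangle\qquad\text{for all }\bv\in\Hc .
\]
This means that $\bpsi\in\Hz$ and $\curl\bpsi=\bu-\bu_1$. In particular $\bu_1\in\bX_2\cap\bL^p(\Omega)=\bX_p$.
\end{proof}

\begin{prop}\label{absorb}
Assume (b), and let $r_*=\min(r_0,\lambda_0^{-1/2})$. Then \eqref{S} holds for all $\bu\in\Dom(A)\cap\bX_2$ and $r\le r_*$.
\end{prop}

\begin{proof}
For $0<\delta\le r_*$, let $K_\delta$ be the least constant such that
\[
N_\delta(R_r\ff)\le K_\delta N_r(\ff)\qquad\text{for all }\ff\in\bX_2,\ 0<r\le r_* .
\]
It is finite by \eqref{N3} and \eqref{res}. We show that it is bounded independently of $\delta$.

Let $\ff\in\bX_2$ with $N_r(\ff)=1$, and let $\bu=R_r\ff\in\bX_2$. By \eqref{res}, $N_r(\bu)+r^2N_r(A\bu)\le C$. For $\tau\in(0,1)$ put $s=\tau r$ and $\rho=\tau^3r$, and decompose $\bu$ by Lemma \ref{split}. Since $I-R_s^2=R_s(I+R_s)s^2M$ on $\Dom(M)$,
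\[
\bu=R_s^2\bu_1+R_s\bg,\qquad \bg=R_s\curl\bpsi+s^2(I+R_s)A\bu\in\bX_2 .
\]
By \eqref{N1} and two applications of (b),
\[
N_\delta(R_s^2\bu_1)\le\|R_s^2\bu_1\|_p\le C\|\bu_1\|_p\le C\tau^{-9}.
\]
By \eqref{res} and \eqref{N3},
\[
N_s(\bg)\le C\big(s^{-1}N_s(\bpsi)+s^2N_s(A\bu)\big)\le C\tau^{-3/2}\Big(\frac\rho s+\frac{s^2}{r^2}\Big)\le C\tau^{1/2}.
\]
Also $N_\delta(R_s\bg)\le K_\delta N_s(\bg)$. Taking the supremum over $\ff$ and $r$, we find
\[
K_\delta\le C\tau^{-9}+C\tau^{1/2}K_\delta ,
\]
with $C$ independent of $\tau$ and $\delta$. Fixing $\tau$ small gives $K_\delta\le C$. Letting $\delta\to0$ we obtain $\|R_r\ff\|_p\le CN_r(\ff)$ on $\bX_2$. It remains to take $\ff=\bu+r^2A\bu$.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
Let $x\in\Gamma$, let $R$ be small, and let $h$ be Neumann harmonic in $V=\Omega(x,2\kappa R)$. Put $r=\varepsilon R/16$. We first construct a field of $\bX_2$ which equals $\nabla h$ in $\Omega(x,2r)$.

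Let $\chi\in\mathcal D(B(x,2R))$ be a cut-off equal to $1$ on $B(x,R)$, with $|\nabla\chi|\le C/R$. Set
\[
Z=\Omega(x,2R)\setminus B(x,R),\qquad \Sigma=V\setminus B(x,2r).
\]
As $\Omega$ contains a point at distance $3R/2$ from $x$, we have $|Z|\ge cR^3$. Let $\nabla\phi\in\bL^2(V)$. Then $\chi\phi\in H^1(\Omega)$ by \eqref{poinc}. For $a,b\in Z$, Lemma \ref{cigar}(ii) gives $S_{ab}\subset\Sigma$. Averaging \eqref{chain} over $b\in Z$, we obtain $\|\phi-\phi_Z\|_{L^2(Z)}\le CR\|\nabla\phi\|_{L^2(\Sigma)}$. Since $\langle\nabla h,\nabla\chi\rangle=0$, it follows that
\[
|\langle\nabla h,\phi\nabla\chi\rangle|\le C\|\nabla h\|_{L^2(V)}\|\nabla\phi\|_{L^2(\Sigma)} .
\]
So there is $\bg$ supported in $\Sigma$, with $\|\bg\|_2\le C\|\nabla h\|_{L^2(V)}$, such that $\langle\nabla h,\phi\nabla\chi\rangle=\langle\bg,\nabla\phi\rangle$ for all such $\phi$. The field $\widetilde\bu=\chi\nabla h+\bg$ vanishes outside $V$ and satisfies
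\[
\langle\widetilde\bu,\nabla\phi\rangle=\langle\nabla h,\nabla(\chi\phi)\rangle=0 .
\]
By Corollary \ref{local}, every curl-free field of $\bL^2(\Omega)$ is a gradient in $V$. Hence $\widetilde\bu\in\bX_2$.

Now fix an even Schwartz function $F$ with $F(0)=1$ and $\widehat F$ supported in $(-1,1)$. Put $\bu=F(r\sqrt M)\widetilde\bu\in\Dom(A)\cap\bX_2$. The operator $F(r\sqrt M)$ fixes $\nabla(\chi h)$, and $\widetilde\bu-\nabla(\chi h)$ vanishes in $\Omega(x,2r)$. By \eqref{fs}, $\bu=\nabla h$ in $\Omega(x,r)$. Proposition \ref{absorb}, \eqref{N2} and the spectral theorem give
\[
\|\nabla h\|_{L^p(\Omega(x,r))}\le Cr^{3/p-3/2}\big(\|\bu\|_2+r^2\|A\bu\|_2\big)\le Cr^{3/p-3/2}\|\nabla h\|_{L^2(V)} .
\]
This is \eqref{RH} for small balls centred on $\Gamma$, with the factor $2$ replaced by $32\kappa/\varepsilon$. Interior estimates for harmonic functions and a covering by a bounded number of smaller balls give \eqref{RH} for all $x$ and all $r\le\operatorname{diam}\Omega$. For larger $r$, either $\Omega(x,r)$ is empty, or $\overline\Omega\subset B(x,2r)$ and $h$ is constant.
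\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The implication (a)$\Rightarrow$(b) follows from $(\lambda+A)^{-1}=\int_0^\infty e^{-\lambda t}T(t)\,dt$. This completes (ii).

By H\"older's inequality, $(RH_p)$ implies $(RH_q)$ for $2<q<p$. For finite $p$ it also implies $(RH_t)$ for some $t>p$, by Theorem \ref{gehring}. To prove (iii), it remains to find one $p>2$ for which $(RH_p)$ holds. Let $x\in\overline\Omega$, and let $h$ be Neumann harmonic in $\Omega(x,2\kappa r)$. Caccioppoli's inequality, \eqref{poinc} and Young's inequality give
\[
\|\nabla h\|_{L^2(\Omega(x,r))}\le Cr^{-1}\|h-h_{\Omega(x,2r)}\|_{L^2(\Omega(x,2r))}\le Cr^{-1/2}\|\nabla h\|_{L^{3/2}(\Omega(x,2\kappa r))}.
\]
Theorem \ref{gehring} with $s=3/2$ and $t=2$, followed by a covering, gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
The estimate $(RH_\infty)$ is the Schauder estimate on $C^{1,\beta}$ domains, and is proved in \cite{BL} for convex domains. On $C^1$ domains, $P$ is bounded on $\bL^p$ for $1<p<\infty$ \cite{SS}. On Lipschitz domains, $P$ is always bounded on $\bL^3$, while for each $p>3$ there is such a domain on which it is not bounded on $\bL^p$ \cite{FMM}.

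It remains to exhibit a $C^1$ domain on which $(RH_\infty)$ fails. Let $G(\zeta)=\zeta\log(i/\zeta)$, where $\zeta=x_1+ix_2\notin-i[0,\infty)$. As $\zeta\to0$ we have $|G'|\to\infty$ and $\arg G'\to0$. So $\{\operatorname{Im}G>0\}$ has a $C^1$ boundary near $0$. Take a bounded $C^1$ domain which coincides near the origin with $\{\operatorname{Im}G>0\}\times\R$. Near the origin, $\operatorname{Re}G$ is Neumann harmonic and its gradient is unbounded.
\end{proof}

\section{Domains with an inward cusp}\label{sec:cusp}

\begin{proof}[Proof of Theorem \ref{cusp}]
Let $\ell=\lambda^{-1/2}$ and dilate $\Omega$ by the factor $1/\ell$. The operator $\lambda(\lambda+A)^{-1}$ becomes $R_1=(I+M)^{-1}$, and the supremum to be estimated is unchanged. Call it $K$. We use cylindrical coordinates $(\varrho,\varphi,x_3)$, and set
\[
b=\mathsf g(2\ell)/\ell,\qquad a=\sqrt b .
\]
Then $b\to0$ as $\ell\to0$. For $1<x_3<2$, the radius of the dilated spike lies between $b/C$ and $b$.

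Fix $0\le\beta\in\mathcal D((1,2))$ with $\int\beta(s)\,ds/s=1$, and define
\[
\ff_c=\beta(x_3)\,\beta(\varrho/c)\,\frac{\boldsymbol e_\varphi}{\varrho}\in\Ds(\Omega),\qquad c\in\{a,b\}.
\]
Then $\|\ff_c\|_q\le Cc^{2/q-1}$ for $1\le q\le\infty$. Let $\bu=R_1\ff_a$ and
\[
e=\langle\ff_a,\bu\rangle=\|\bu\|_2^2+\|\curl\bu\|_2^2 .
\]

We first bound $e$ from below. Let $\bv=\beta(x_3)\chi(\varrho)\boldsymbol e_\varphi/\varrho$, where $\chi$ is smooth, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Since $\boldsymbol e_\varphi/\varrho$ is curl-free, $|\bv|+|\curl\bv|\le C/\varrho$. So $\bv\in\Hc$, with norm at most $C|\log b|^{1/2}$. For $a\le1/4$,
\[
2\pi\int\beta^2=\langle\ff_a,\bv\rangle=\langle\bu,\bv\rangle+\langle\curl\bu,\curl\bv\rangle\le C\sqrt e\,|\log b|^{1/2}.
\]
Hence $e\ge c/|\log b|$.

Next, $\ff_a-\ff_b=\curl\bpsi$, where
\[
\bpsi=\beta(x_3)\Big(\int_0^\varrho\big(\beta(s/b)-\beta(s/a)\big)\frac{ds}s\Big)\boldsymbol e_3 .
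\]
This field is bounded uniformly in $\ell$ and is supported in $\{b<\varrho<2a,\ 1<x_3<2\}$. So $\bpsi\in\boldsymbol{\mathcal D}(\Omega)$ and $\|\bpsi\|_2\le Ca$. For $\ell$ small, therefore,
\[
\langle\ff_b,R_1\ff_a\rangle=e-\langle\bpsi,\curl\bu\rangle\ge e-Ca\sqrt e\ge\frac e2\ge\frac c{|\log b|}.
\]
If $p>2$, the left-hand side is at most $K\|\ff_a\|_p\|\ff_b\|_{p'}$. If $p<2$, it is at most $K\|\ff_b\|_p\|\ff_a\|_{p'}$, by the symmetry of $R_1$. In both cases the product of the norms is at most $C(b/a)^{|1-2/p|}$. Thus
\[
K\ge c\,\frac{b^{-|1/2-1/p|}}{|\log b|}\longrightarrow\infty .\qedhere
\]
\end{proof}

\section{The time dependent Stokes problem}\label{sec:time}

\subsection{The homogeneous problem}

\begin{proof}[Proof of Theorem \ref{decay}]
By density we may assume that $\bu_0$ also belongs to $\bL^2(\Omega)$. Let $t_0=r_0^2$, $t\le2t_0$ and $r=(t/2)^{1/2}$. By \eqref{smooth} and \eqref{N2}, the field $\bg=T(t/2)\bu_0$ satisfies $N_{r,q}(\bg)\le Cr^{3/q-3/p}\|\bu_0\|_p$. Since $\bu(t)=e^{-r^2M}\bg$, Lemma \ref{speed} gives, for every $j\ge0$,
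\[
r^{2j}N_{r,q}(A^j\bu(t))+rN_{r,q}(\curl\bu(t))\le C_jr^{3/q-3/p}\|\bu_0\|_p .
\]
If $q\le2$ we use \eqref{N1}. If $q>2$ we use \eqref{S}, which holds on $\Dom(A)$ for every such $q\in\cE(\Omega)$ by Section \ref{sec:an}. We obtain
\begin{equation}\label{short}
\|A^m\bu(t)\|_q\le Ct^{-m-\frac32(\frac1p-\frac1q)}\|\bu_0\|_p,\qquad t\le2t_0,
\end{equation}
together with the estimate of the curl for $t\le2t_0$ and $q\le2$.

In particular, $T(t_0)$ is bounded from $\Ls1$ to $\Ls2$, and $A^mT(t_0)$ is bounded from $\Ls2$ to $\bL^q(\Omega)$. So $\Pi=T(t_0)\Pi T(t_0)$ is bounded from $\Ls1$ to $\bL^q(\Omega)\cap\bL^2(\Omega)$. With \eqref{short}, this settles the case $t\le2t_0$. For $t>2t_0$ we write
\[
\bu(t)-\Pi\bu_0=T(t_0)\,\big[T(t-2t_0)(I-\Pi)\big]\,T(t_0)\bu_0 .
\]
By Corollary \ref{compact}, the middle factor has norm $e^{-\lambda_1(t-2t_0)}$ on $\Ls2$. Applying $A^m$ or $\curl$ gives the estimates.

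Finally, $\langle\Pi\bu_0,\bw\rangle=\langle\bu_0,\bw\rangle$ for all bounded curl-free $\bw$, first on $\Ls2$ and then on $\Ls1$ by density. If $\bu_0\in\bX_p$, it follows that $\Pi\bu_0\in\bX_2\cap\ker A=\{\boldsymbol0\}$.
\end{proof}

\subsection{The inhomogeneous problem}

We use the theorem of Weis \cite[Theorem 4.2]{We} in the following form. Let $T$ be a bounded analytic $C_0$ semi-group on a closed subspace of $L^p$, $1<p<\infty$. Suppose that, for some $\nu>0$,
\begin{equation}\label{Rb}
\Big\|\Big(\sum_j|T(z_j)\ff_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|\ff_j|^2\Big)^{1/2}\Big\|_p
\end{equation}
for all finite families with $|\arg z_j|\le\nu$. Then its generator has maximal $L^q$ regularity on $(0,\infty)$ for all $1<q<\infty$.

\begin{proof}[Proof of Theorem \ref{maxreg}]
Let $2\le s<\infty$ and $\bg_j\in\bL^s(\Omega)$. Write $e^{-z_jM}\bg_j=\nabla\phi_j+\bw_j$ as in Proposition \ref{key}(ii). For $\varphi\ge0$ we have $k_r*\varphi\le C\mathcal M\varphi$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By \eqref{heat},
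\[
\int\sum_j|\bw_j|^2\varphi\le C\int\sum_j|\bg_j|^2\,\mathcal M\varphi .
\]
As $\mathcal M$ is bounded on $L^{(s/2)'}$, we obtain
\begin{equation}\label{sq}
\Big\|\Big(\sum_j|\bw_j|^2\Big)^{1/2}\Big\|_s\le C\Big\|\Big(\sum_j|\bg_j|^2\Big)^{1/2}\Big\|_s .
\end{equation}

If $1<p\le2$, take $s=p'$. For $\ff_j\in\Ls2$ we have $\sum\langle T(\bar z_j)\ff_j,\bg_j\rangle=\sum\langle\ff_j,\bw_j\rangle$. So \eqref{Rb} follows from \eqref{sq} by duality and density.

If $2<p<p_\Omega$, take $s=p$ and $\bg_j=\ff_j$, so that $T(z_j)\ff_j=P\bw_j$. By Theorem \ref{main}, $P$ is bounded on $\bL^p(\Omega)$. By the Marcinkiewicz--Zygmund inequality it is also bounded on $\bL^p(\Omega;\ell^2)$. Again \eqref{Rb} follows from \eqref{sq}.

The theorem of Weis now gives the first assertion for $T=\infty$, and the case $T<\infty$ follows by extending $\ff$ by zero. If both $p$ and $p'$ are less than $p_\Omega$, then $P$ is bounded on $\bL^p(\Omega)$, by Theorem \ref{main} and duality. The field $\ff-P\ff$ is then a gradient, and it suffices to apply the first assertion to $P\ff$.
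\end{proof}

\end{document}
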